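\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\Dbar{\leavevmode\lower.6ex\hbox to 0pt{\hskip-.23ex \accent"16\hss}D}
\def\bZ{\mathbf{Z}}
\def\bQ{\mathbf{Q}}
\def\paf{\mathrm{PAF}}
\def\psd{\mathrm{PSD}}

\begin{document}

\begin{center}
{\bf\LARGE A Short Proof of the Compression Theorem for Periodic
Complementary Sequences\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent To compress a sequence of length $v=dm$, one adds up the terms in
each residue class of indices modulo $d$. {\Dbar}okovi\'c and Kotsireas
proved that this operation takes complementary sequences to complementary
sequences, and they determined its effect on the autocorrelation and
spectral constants. We obtain their whole theorem by two substitutions in
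one linear identity, which merely restates the definition of compression.
As an application, we show by hand that there are no supplementary
difference sets with parameters $(44;19,2;8)$ or $(48;14,3;4)$. These two
cases were previously settled by computer search.
\end{abstract}

\section{Introduction}

Let $A=[a_0,a_1,\ldots,a_{v-1}]$ be a complex sequence. The indices of a
sequence are always read modulo its length.

\begin{definition}
If $v=dm$, the {\em $m$-compression} of $A$ is the sequence
$A^{(d)}=[b_0,\ldots,b_{d-1}]$ with
$b_j=a_j+a_{j+d}+\cdots+a_{j+(m-1)d}$.
\end{definition}

The main theorem of {\Dbar}okovi\'c and Kotsireas \cite[Theorem 3]{DK}
asserts that compression preserves complementarity, and gives the constants
of the compressed sequences. It is now a standard tool in the study of
D-optimal designs and Legendre pairs, see e.g.\ \cite{DK2,GS,RHQ}.

We know of three ways to prove it. First, one can expand both factors in
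the autocorrelation of $A^{(d)}$ and re-index the resulting triple sum. This
is done in \cite{DK}, in \cite[section 7]{DK3} for abelian groups, and most
concisely in \cite[Lemma 2]{RHQ}. The spectral assertion is then handled by
a separate argument. Second, one can observe that the spectrum of $A^{(d)}$
is part of the spectrum of $A$ \cite[Theorem 1]{DK2}, and return to
autocorrelations by the Wiener--Khinchin theorem and Fourier inversion.
Third, one can translate complementarity into an equation in a group ring
and apply a homomorphism of rings with involution, as is classical for
difference sets \cite{Bruck,Baumert}.

The proof in section \ref{sec:compr} uses no triple sum, no Fourier
inversion and no group ring. The point is that one factor of the
autocorrelation can be treated as a fixed periodic weight. The
autocorrelation formula then becomes a case of the same linear identity that
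gives the spectral formula. The use of this identity for the spectrum is due
to \cite{DK2}; our observation is that it also proves the rest of the
theorem. The earlier proofs are not long, and the third is comparably brief
once its formalism is in place. The gain is that a single step, taken
directly from the definitions, now does all the work.

The paper \cite{DK} also excludes thirteen parameter sets of supplementary
difference sets by computer \cite[Theorem 5]{DK}. In section \ref{sec:sds}
we replace two of these searches by short arguments. We have no such
argument for the other eleven. The proof of the compression theorem does
not depend on that section.

\section{Complementary sequences}

For a sequence $A$ of length $v$ we write $A(z)=\sum_{j=0}^{v-1}a_jz^j$. Its
{\em periodic autocorrelation function} and its {\em power spectral density}
are
$$
\paf_A(s)=\sum_{j=0}^{v-1}a_j\overline{a_{j-s}},\qquad
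\psd_A(s)=|A(e^{2\pi is/v})|^2 .
$$

\begin{definition}
Sequences $A_1,\ldots,A_t$ of length $v$ are {\em complementary}, with
{\em PAF-constants} $\alpha_0$ and $\alpha$, if $\sum_k\paf_{A_k}(s)$ equals
$\alpha_0$ for $s=0$ and $\alpha$ for $0<s<v$. They have
{\em PSD-constants} $\beta_0$ and $\beta$ if $\sum_k\psd_{A_k}(s)$ equals
$\beta_0$ for $s=0$ and $\beta$ for $0<s<v$.
\end{definition}

Complementary sequences do have PSD-constants. Indeed, for $z^v=1$,
multiplying out gives
$\sum_k|A_k(z)|^2=\alpha_0+\alpha(z+\cdots+z^{v-1})$, so that
$\beta_0=\alpha_0+(v-1)\alpha$ and $\beta=\alpha_0-\alpha$. These values
are not needed in the next section.

\section{Compression of sequences} \label{sec:compr}

\begin{theorem}[{\Dbar}okovi\'c--Kotsireas] \label{thm:main}
Let $A_1,\ldots,A_t$ be complementary complex sequences of length $v=dm$,
with PAF-constants $\alpha_0$ and $\alpha$. Their $m$-compressions are
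complementary, with PAF-constants
$$
\alpha_0+(m-1)\alpha \quad\text{and}\quad m\alpha,
$$
and they have the same PSD-constants as $A_1,\ldots,A_t$.
\end{theorem}

\begin{proof}
Let $B=[b_0,\ldots,b_{d-1}]$ be the $m$-compression of a sequence $A$. If
the weights $c_j$ have period $d$, then by the definition of $B$
\begin{equation} \label{eq:rule}
\sum_{j=0}^{d-1}b_jc_j=\sum_{j=0}^{v-1}a_jc_j .
\end{equation}
Fix $s$ with $0\le s<d$. The choices
$c_j=\overline{b_{j-s}}=\sum_{r=0}^{m-1}\overline{a_{j-s-rd}}$ and
$c_j=e^{2\pi ijs/d}$ give, respectively,
$$
\paf_B(s)=\sum_{r=0}^{m-1}\paf_A(s+rd),\qquad \psd_B(s)=\psd_A(ms).
$$
Sum over $A=A_1,\ldots,A_t$. The theorem follows, because modulo $v$ the
shift $s+rd$ is zero only for $s=r=0$, and $ms$ is zero only for $s=0$.
\end{proof}

\section{Applications to SDS with two base blocks} \label{sec:sds}

Subsets $X,Y\subseteq\bZ_v$ of sizes $r,s$ are {\em supplementary difference
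sets} (SDS) with parameters $(v;r,s;\lambda)$ if each nonzero residue occurs
exactly $\lambda$ times in all as a difference of two elements of $X$ or of
two elements of $Y$. We set $n=r+s-\lambda$. We shall prove the following
part of \cite[Theorem 5]{DK}. In both cases $n=13$.

\begin{theorem} \label{thm:sds}
No SDS has parameters $(44;19,2;8)$ or $(48;14,3;4)$.
\end{theorem}

\subsection{Norms and multipliers}

We identify a subset with its $\{0,1\}$-sequence, and a sequence $F$ of
length $d$ with the polynomial $F(x)$ modulo $x^d-1$. Let $F^*$ be obtained
from $F$ by conjugating the coefficients and inverting $x$. The coefficients
of $N(F)=FF^*$ are the values of $\paf_F$. We write $T$ for the all-one
sequence of the length under consideration.

The blocks of an SDS are complementary with PAF-constants $n+\lambda$ and
$\lambda$. Hence
\begin{equation} \label{eq:psd}
|X(z)|^2+|Y(z)|^2=n \qquad (z^v=1,\ z\ne1),
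\end{equation}
and for $v=dm$ Theorem \ref{thm:main} gives
\begin{equation} \label{eq:sds}
N(X^{(d)})+N(Y^{(d)})=n+m\lambda T .
\end{equation}
We are free to translate either block, and to multiply both blocks by the
same unit of $\bZ_v$.

Let $\rho=e^{2\pi i/3}$. The next lemma is a standard multiplier theorem,
of the kind that goes back to Hall \cite{Hall}; compare
\cite[Theorem 3.1]{AES}. Our use of cyclotomic ideals follows Turyn
\cite{Turyn}.

\begin{lemma} \label{le:mult}
Let $p$ be a prime not dividing $d$. Let $R=\bZ$, or let $R=\bZ[\rho]$ and
$p\equiv1\pmod 3$. If $F\in R[x]/(x^d-1)$ and $N(F)=q$ is a power of $p$,
then $F(x^p)=\varepsilon x^hF(x)$ for some integer $h$ and some unit
$\varepsilon$ of $R$.
\end{lemma}

\begin{proof}
In the cyclotomic field generated by $R$ and the $d$-th roots of unity, the
Frobenius automorphism of $p$ fixes the elements of $R$ and every prime
ideal above $p$. If $z^d=1$, it sends the divisor $F(z)$ of $q$ to $F(z^p)$,
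so these two numbers generate the same ideal. Thus $q$ divides the value of
$F(x^p)F^*$ at every such $z$. As $q$ is prime to $d$, Fourier inversion
shows that $F(x^p)F^*=qU$, where $U$ has coefficients $u_j\in R$. Then
$N(U)=1$, so $\sum|u_j|^2=1$ and $U=\varepsilon x^h$. Now multiply
$F(x^p)F^*=qU$ by $F/q$.
\end{proof}

\subsection{The case $(44;19,2;8)$}

Suppose that such an SDS exists, with $Y=\{0,a\}$. Since $13$ is not a
square, Eq.~(\ref{eq:psd}) at $z=-1$ shows that $a$ is even. The sequence
$E=T-X^{(22)}$ has terms $e_j\in\{0,\pm1\}$, and Eq.~(\ref{eq:sds}) gives
$$
N(E)=N(X^{(22)})-16T=11-x^a-x^{-a}.
$$

If $a=22$, then $N(E)=9$. By Lemma \ref{le:mult}, the support of $E$, which
has nine elements, is invariant under a map $j\mapsto3j-h$ of $\bZ_{22}$.
Modulo $11$ this map has one fixed point and two cycles of length $5$. So
all but two elements of $\bZ_{22}$ lie in cycles of length divisible by $5$,
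and no invariant set has nine elements.

Hence $11\nmid a$, and after multiplying by a unit we may assume that
$a\equiv4\pmod{11}$. Let $F_+$ and $F_-$ be the reductions of $E(x)$ and
$E(-x)$ modulo $x^{11}-1$. Their $j$-th terms are $e_j+e_{j+11}$ and
$(-1)^j(e_j-e_{j+11})$. As $a$ is even, both are integer solutions of
\begin{equation} \label{eq:11}
N(F)=11-x^4-x^{-4}, \qquad x^{11}=1.
\end{equation}
One checks directly that
$$
P=3+x^2-x^{-2},\qquad Q=[0,-1,-1,1,0,1,-1,1,2,0,1]
$$
are solutions too. We claim that, up to a factor $\pm x^h$, the only integer
solutions are $P,P^*,Q,Q^*$.

Let $\zeta=e^{2\pi i/11}$ and $\gamma=11-\zeta^4-\zeta^{-4}$. The minimal
polynomial of $\zeta^4+\zeta^{-4}$ is $y^5+y^4-4y^3-3y^2+3y+1$. Its value at
$11$ is $170039=23\cdot7393$, a product of two primes. So $(\gamma)$ is a
product of two prime ideals of the real subfield of $\bQ(\zeta)$, and at
most four ideals $I$ of $\bZ[\zeta]$ satisfy $I\bar I=(\gamma)$. Every
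solution $F$ gives such an ideal, namely $(F(\zeta))$. If $F$ and $G$ give
the same ideal, then $F(\zeta)/G(\zeta)$ is an algebraic integer all of
whose conjugates have modulus $1$. By Kronecker's theorem it is a root of
unity, $\pm\zeta^h$. Thus $F\mp x^hG=cT$ with $c\in\bZ$, and $c=0$ because
$|F(1)|=|G(1)|=3$ while $T(1)=11$. So there are at most four solutions up to
a factor $\pm x^h$. No two of $P,P^*,Q,Q^*$ differ by such a factor: each
has a unique term of largest modulus, equal to $3$ for $P$ and $2$ for $Q$,
and none is symmetric about that term. This proves the claim.

The terms of $F_\pm$ have modulus at most $2$, so each of $F_\pm$ arises,
up to sign, from $Q$ by a rotation or reflection of $\bZ_{11}$. The even
terms of $Q$ occupy the positions $\{0,4,8,9\}$, and no nontrivial rotation
or reflection preserves this set. Since $F_+\equiv F_-\pmod2$, it follows
that $F_-=\pm F_+$. Hence $|e_j+e_{j+11}|=|e_j-e_{j+11}|=2$ for some $j$,
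which is impossible. \qed

\subsection{The case $(48;14,3;4)$}

Suppose that such an SDS exists, with $0\in Y$. Since $12$ is not a sum of
two squares, Eq.~(\ref{eq:psd}) at $z=-1$ and then at $z=i$ shows that all
elements of $Y$ are multiples of $4$.

Let $\xi=e^{2\pi i/16}$. Then $Y(\xi)$ is a sum of three powers of $i$, so
$|Y(\xi)|^2\in\{1,5,9\}$ and $4$ divides $|X(\xi)|^2$. There is only one
prime ideal above $2$ in $\bZ[\xi]$, and therefore $2$ divides $X(\xi)$. As
$1,\xi,\ldots,\xi^7$ is a basis of $\bZ[\xi]$ and $\xi^8=-1$, the terms of
$X^{(16)}$ in positions $j$ and $j+8$ have the same parity. In other words,
all terms $b_j$ of $X^{(8)}$ are even.

We now use Eq.~(\ref{eq:sds}) with $d=8$. Here $Y^{(8)}=y_0+y_4x^4$ with
$y_0+y_4=3$ and $y_0\ge1$. At the shift $4$ we get
$$
2(b_0b_4+b_1b_5+b_2b_6+b_3b_7)+2y_0y_4=24 .
$$
So $4$ divides $y_0y_4$, which forces $y_4=0$, i.e.,
$Y\subseteq8\bZ_{48}$. At the shift $0$ we get $\sum b_j^2=28$. As
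$\sum b_j=14$, we have $\sum b_j(b_j-2)=0$. Thus seven of the $b_j$ equal
$2$ and one equals $0$. We translate $X$ so that $b_0=0$.

No three elements of $8\bZ_{48}$ are congruent modulo $3$, so $|Y(\rho)|^2$
is $0$ or $3$. Since $10$ is not a norm from $\bZ[\rho]$,
Eq.~(\ref{eq:psd}) gives $Y(\rho)=0$. Substitute $\rho x$ for $x$ in
$N(X)+N(Y)=13+4T$ and reduce modulo $x^8-1$. (A similar device is used for
weighing matrices in \cite{Tan}.) Both $Y$ and $T$ become $0$, so the image
$G=[g_0,\ldots,g_7]$ of $X$ satisfies $N(G)=13$. We have $g_0=0$. Every
other $g_j$ is a sum of two powers of $\rho$, and so it is nonzero and
congruent to $2$ modulo $1-\rho$.

Lemma \ref{le:mult} with $p=13$ gives $G(x^5)=\varepsilon x^hG(x)$. The
position of the zero term shows that $x^h=1$, and then the coefficient of
$x^4$ shows that $\varepsilon=1$. Hence $g_1=g_5$ and $g_3=g_7$, and
$G^{(2)}=[u,w]$ with
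$$
u=g_2+g_4+g_6\equiv0\pmod{1-\rho},\qquad w=2(g_1+g_3).
$$
By Theorem \ref{thm:main}, $|u|^2+|w|^2=13$ and $u\bar w+\bar uw=0$. As $3$
divides $|u|^2$ and $4$ divides $|w|^2$, we must have $|u|=3$ and $|w|=2$.
Then $u\bar w=\pm6i$, which does not belong to $\bQ(\rho)$. This completes
the proof of Theorem \ref{thm:sds}. \qed

\end{document}
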